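\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\centerline{\Large\bf Dirac--Lie Hamiltonians without integrability}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A {\it Dirac--Lie system} is a Lie system whose vector fields are Hamiltonian for a Dirac structure. By a theorem of Cari\~nena, Grabowski, de Lucas and Sard\'on, it has Hamiltonians whose nested brackets span a finite-dimensional space. We prove that this remains true for every almost-Dirac structure, hence for all almost Poisson and twisted Poisson brackets, even when the commutators of the vector fields are not Hamiltonian. We find the optimal number of differentiations needed to span this space and show that its dimension can grow like the Fibonacci numbers. When the whole Vessiot--Guldberg Lie algebra is Hamiltonian, we compute the optimal dimension for each Lie algebra, and we characterize the Lie algebras for which integrability along the regular orbits is automatic.
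\end{abstract}

\noindent{\bf Keywords:} almost-Dirac structure; binary-Lie algebra; Lie system; superposition rule; twisted Poisson structure; Vessiot--Guldberg Lie algebra

\vskip 0.2cm
\noindent{\bf MSC classification:} 34A26 (primary); 17B56 and 53D17 (secondary)

\section{Introduction}

Lie and Scheffers showed in 1893 that the differential equations with a {\it superposition rule} are those given by a curve $X_t$ in a finite-dimensional Lie algebra of vector fields \cite{LS}. These are now called {\it Lie systems}. Finding the rule usually requires an integration, which can often be replaced by algebra when the $X_t$ are Hamiltonian.

This simplification rests on a finiteness theorem: the Hamiltonians $h_t$ can be chosen so that their nested brackets
\begin{equation}\label{nested}
\{h_{t_1},\{h_{t_2},\dots,\{h_{t_j},h_{t_0}\}\dots\}\}=X_{t_1}X_{t_2}\cdots X_{t_j}h_{t_0},\qquad j\ge 0,
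\end{equation}
span a finite-dimensional space. It was proved for Poisson manifolds in \cite{CLS} and for Dirac manifolds by Cari\~nena, Grabowski, de Lucas and Sard\'on \cite[Theorem 6.4]{CGLS}. The theory was later carried over to $k$-symplectic \cite{LV}, Jacobi \cite{HLS}, multisymplectic \cite{GLMV} and contact \cite{LR} manifolds, and Dirac--Lie systems were recently applied to mixed superposition rules \cite{CCHL}.

All these structures satisfy an integrability condition. The proof in \cite{CGLS} needs it to show that the brackets of the Hamiltonians close up to central terms. What happens for almost Poisson and twisted Poisson structures was proposed as a problem in \cite[Section 12]{CGLS} and again in \cite{Sa}. For such structures one usually recovers a Lie algebra by keeping only those Hamiltonian vector fields that preserve the structure \cite{FS,Va}. We impose no such restriction.

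Our main result, Theorem \ref{MT}, removes integrability from the finiteness theorem. It is enough that $X$ be a Lie system and that each $X_t$ be Hamiltonian for an almost-Dirac structure. If the $X_t$ span a space of dimension $k$ and generate a Lie algebra $V^X$ of dimension $r$, then derivatives along $V^X$ of order at most $1+\lfloor (r-k)/2\rfloor$ already span all the functions (\ref{nested}). This order is optimal for all $2\le k\le r$.

The resulting space can be much larger than in the Dirac case, where its dimension is at most $r(r+1)/2$. Our bound is exponential in $r-k$, and this is unavoidable: for $k=2$, under a rank condition, the exact maximum is the Fibonacci number $F_{r+2}$. We do not determine the best exponential rate in general.

When all of $V^X$ is Hamiltonian, which is the setting proposed in \cite{CGLS}, we obtain exact answers for every Lie algebra. The optimal dimension is $r$ plus the dimension of the space of binary-Lie two-cocycles of $V^X$. The Hamiltonians always come from a true Dirac structure on the regular set if and only if $V^X$ avoids two explicit obstructions, and perfect, reductive and two-generated Lie algebras avoid both. We also prove that the brackets in (\ref{nested}) must be nested: for each Lie algebra of dimension at least three, arbitrary brackets can span an infinite-dimensional space.

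Several tools come from other fields. We use the observation of Kac and Fernando that locally finite elements span a Lie subalgebra \cite{Ka,Fe}. Propagation along broken one-parameter subgroups was used by Antonelli and Le Donne for horizontally polynomial functions \cite{AL}. Their theorem already gives our finiteness statement for the invariant vector fields of a nilpotent group. Similar arguments with chains of rational curves appear in \cite{HK}. The Fibonacci example uses the functional model of Feigin and Stoyanovsky \cite{FSt}. Non-Lie central extensions of Lie algebras of the kind that we meet were studied by Kaygorodov and Zusmanovich \cite{KZ}.

The paper is organized in the following way. Section 2 fixes notation, and Section 3 motivates almost-Dirac--Lie systems by an example. Section 4 proves the main theorem, whose sharpness is studied in Section 5. Sections 6 and 7 treat the case where all of $V^X$ is Hamiltonian. Section 8 gives applications to constants of the motion and superposition rules, and Section 9 states what remains open.

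\section{Almost-Dirac manifolds and Lie systems}

Unless otherwise stated, everything is real and smooth, and $N$ is a connected manifold. An {\it almost-Dirac structure} is a subbundle $L\subset TN\oplus T^*N$ of rank $\dim N$ that is isotropic for the pairing $\langle Y+\alpha,Z+\beta\rangle_+=\frac12(\alpha(Z)+\beta(Y))$. It is a {\it Dirac structure} if $\Gamma(L)$ is closed under
\[
[[Y+\alpha,Z+\beta]]=[Y,Z]+\LL_Y\beta-\iota_Zd\alpha .
\]
This means that $\langle[[\cdot,\cdot]],\cdot\rangle_+$, which is a tensor on $L$, vanishes \cite{Co}. So the condition may be tested on a spanning family of sections and on a dense open set.

A vector field $Y$ is {\it $L$-Hamiltonian}, with Hamiltonian $f$, if $Y+df\in\Gamma(L)$. If also $Z+dg\in\Gamma(L)$, we put $\{f,g\}=Yg$. Isotropy gives
\begin{equation}\label{iso}
Yg+Zf=0,\qquad Yf=0 .
\end{equation}
The graph $L^\Lambda$ of any bivector field $\Lambda$, or {\it almost Poisson structure}, is an almost-Dirac structure, and then each function $f$ is a Hamiltonian of $\Lambda(df,\cdot)$. A nondegenerate $\Lambda$ is {\it twisted Poisson}, the twist being, up to sign, the differential of the inverse two-form \cite{SW}.

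For a $t$-dependent vector field $X\neq0$, let $V^X$ be the Lie algebra generated by the $X_t$. We call $X$ a {\it Lie system} if $\dim V^X<\infty$. Then $V^X$ is its smallest {\it Vessiot--Guldberg Lie algebra}. If $V^X$ is Hamiltonian for a Poisson structure, $X$ is a {\it Lie--Hamilton system}. We write $\mathcal D^X$ for the distribution spanned by $V^X$, and $U^X$ for the dense open set on which its rank is locally constant.

\section{On the need for almost-Dirac--Lie systems}

Consider the system on $\R^4$
\begin{equation}\label{ex}
\frac{dq}{dt}=b_1(t),\qquad \frac{du}{dt}=b_2(t)e^q,\qquad \frac{dv}{dt}=b_3(t)e^q,\qquad \frac{dp}{dt}=b_4(t),
\end{equation}
with $b_1,\dots,b_4$ linearly independent. A basis of $V^X$ is
\[
X_1=\partial_q,\qquad X_2=e^q\partial_u,\qquad X_3=e^q\partial_v,\qquad X_4=\partial_p,
\]
with nonzero brackets $[X_1,X_2]=X_2$ and $[X_1,X_3]=X_3$.

This is not a Lie--Hamilton system on any open set. As the $X_i$ form a frame, a compatible Poisson structure would come from a $V^X$-invariant symplectic form $\omega$. Invariance and $d\omega=0$ give
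\[
\omega([X_i,X_j],X_l)+\omega([X_j,X_l],X_i)+\omega([X_l,X_i],X_j)=0 .
\]
Taking $i=1$ shows that $\langle X_2,X_3,X_4\rangle$ is isotropic, which is impossible in dimension four.

However, $X_1,\dots,X_4$ have the Hamiltonians $p,-v,u,-q$ for the twisted Poisson structure
\[
\Lambda=\partial_p\wedge\partial_q+e^q\,\partial_u\wedge\partial_v .
\]
The Jacobi identity fails on these very functions, since the Jacobiator of $p,u,v$ is $e^q$. Their brackets nevertheless stay in the space $\langle 1,p,q,u,v,e^q\rangle$. This motivates the following notion.

\begin{definition}
An {\it almost-Dirac--Lie system} $(N,L,X)$ consists of an almost-Dirac structure $L$ and a Lie system $X$ on $N$ such that every $X_t$ is $L$-Hamiltonian. A {\it Hamiltonian map} for it is a linear map $h:Y\in E\mapsto h_Y\in C^\infty(N)$, defined on a subspace $E\subset V^X$ containing all the $X_t$, such that $Y+dh_Y\in\Gamma(L)$ for all $Y\in E$.
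\end{definition}

A Hamiltonian map always exists on the span of the $X_t$: choose Hamiltonians for a basis. If $L$ is Dirac, the $L$-Hamiltonian vector fields form a Lie algebra, so we recover exactly the Dirac--Lie systems of \cite{CGLS}.

\section{Almost-Dirac--Lie Hamiltonians}

\begin{definition}
An {\it almost-Dirac--Lie Hamiltonian} for $(N,L,X)$ is a family of functions $h_t$ with $X_t+dh_t\in\Gamma(L)$ such that the functions $X_{t_1}\cdots X_{t_j}h_{t_0}$, for $j\geq0$ and $t_0,\dots,t_j\in\R$, span a finite-dimensional space.
\end{definition}

If $L$ is Dirac, this span is the Lie algebra generated by the $h_t$, so the notion reduces to that of a Dirac--Lie Hamiltonian. The next theorem therefore contains \cite[Theorem 6.4]{CGLS}. For a Hamiltonian map $h$, let $\W(h)$ be the smallest $V^X$-invariant space of functions containing $h(E)$.

\begin{theorem}\label{MT}
Every almost-Dirac--Lie system admits an almost-Dirac--Lie Hamiltonian. More precisely, let $h:E\to C^\infty(N)$ be any Hamiltonian map, and put
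\[
r=\dim V^X,\qquad k=\dim E,\qquad d=r-k,\qquad \nu=1+\lfloor d/2\rfloor .
\]
Then $\W(h)$ is spanned by the functions $Z_1\cdots Z_jh_Y$ with $Y\in E$, $Z_i\in V^X$ and $0\le j\le\nu$, and
\begin{equation}\label{bound}
\dim\W(h)\le k\binom{d+\nu}{d}+\binom k2\binom{d+\nu-1}{d}.
\end{equation}
\end{theorem}

The proof uses only (\ref{iso}), so we phrase it algebraically. Let $\g$ be an $r$-dimensional Lie algebra generated by a $k$-dimensional subspace $E$. A {\it skew module} for $(\g,E)$ is a $\g$-module $M$, with a linear map $h:E\to M$ whose image generates $M$, such that
\[
xh_y+yh_x=0,\qquad x,y\in E .
\]
By (\ref{iso}), $\W(h)$ is a skew module for $(V^X,E)$. Let $U_j$ be the span of the products of at most $j$ elements of $\g$ in its enveloping algebra, and put $M_j=U_jh(E)$. Each $M_j$ is finite-dimensional.

\begin{lemma}\label{finite}
In a skew module, $x^mM_j\subset M_{j+1}$ for all $x\in E$ and $m,j\ge0$. Moreover, $\dim M<\infty$.
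\end{lemma}

\begin{proof}
Let $x,y\in E$. Since $xh_x=0$,
\[
x^{m+1}h_y=-x^myh_x=-(\ad_x^my)h_x\in M_1 .
\]
For $u\in U_j$ it follows that $x^muh_y=\sum_i\binom mi(\ad_x^iu)\,x^{m-i}h_y\in M_{j+1}$. In particular, each $x\in E$ is {\it locally finite}: every vector lies in a finite-dimensional $x$-invariant subspace.

Let $\mathfrak f\subset\g$ be the span of the locally finite elements. We recall why it is a subalgebra \cite{Ka,Fe}. Let $x,y$ be locally finite. If $M'$ is finite-dimensional and $x$-invariant, then so is $\g M'$, and the action map $\g\otimes M'\to\g M'$ commutes with $x$. Exponentiating gives $e^{tx}ye^{-tx}=e^{t\ad_x}y$ as operators on $M$. So $e^{t\ad_x}y$ is locally finite, and differentiation at $t=0$ gives $[x,y]\in\mathfrak f$.

As $E\subset\mathfrak f$, we get $\mathfrak f=\g$. Choose a basis $z_1,\dots,z_r$ of locally finite elements. By the Poincar\'e--Birkhoff--Witt theorem, $M=\R[z_1]\cdots\R[z_r]\,h(E)$, and this space is finite-dimensional.
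\end{proof}

Let $G$ be the simply connected group of $\g$. We view the elements of $\g$ as left-invariant vector fields on $G$, and put
\[
\Sigma_j=\{\exp x_1\cdots\exp x_j\mid x_1,\dots,x_j\in E\}.
\]
The next lemma is an analogue of Palatini's lemma on secant varieties.

\begin{lemma}\label{chains}
The set $\Sigma_\nu$ contains a submanifold of $G$ of codimension one.
\end{lemma}

\begin{proof}
Let $n_j$ be the largest dimension of a submanifold contained in $\Sigma_j$. This sequence is nondecreasing, $n_1\geq k$, and $k+2(\nu-1)\ge r-1$. So it suffices to show that $n_j\le r-2$ implies $n_{j+1}\ge n_j+2$.

Suppose that $n_j\le r-2$ and $n_{j+1}\le n_j+1$. Take a submanifold $S\subset\Sigma_j$ of dimension $n_j$. Since $E$ generates $\g$, at some point $g\in S$ some element of $E$ is not tangent to $S$. Hence $E$ has a basis $x_1,\dots,x_k$ with no member tangent to $S$ at $g$.

The map $(g',x)\in S\times E\mapsto g'\exp x$ takes values in $\Sigma_{j+1}$, so its rank is at most $n_j+1$ everywhere. This rank is attained at $(g,0)$. By the constant rank theorem, the map sends a neighborhood of $(g,0)$ onto a submanifold $S'$ of dimension $n_j+1$. For each $i$, the map $(g',t)\mapsto g'\exp(tx_i)$ parametrizes a neighborhood of $g$ in $S'$ and sends $\partial_t$ to $x_i$. So all the $x_i$, and therefore all of $\g$, are tangent to $S'$ near $g$. This contradicts $\dim S'<r$.
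\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
We prove that every skew module $M$ equals $M_\nu$ and obeys the bound (\ref{bound}). The first assertion then follows with $h_t=h_{X_t}$.

By Lemma \ref{finite}, $M$ is a representation of $G$, and $(\exp x)M_j\subset M_{j+1}$ for $x\in E$. Thus $\Sigma_\nu h(E)\subset M_\nu$. Let $\ell\in M^*$ vanish on $M_\nu$. For $x\in E$, the analytic function $f_x(g)=\ell(gh_x)$ vanishes on the hypersurface of Lemma \ref{chains}. It is also constant along the flow of $x$, because $xh_x=0$.

As $E$ generates $\g$, it has a basis whose members are all transversal to this hypersurface at some point. For $x$ in this basis, $f_x$ vanishes on an open set, and hence on $G$. Since $Gh(E)$ spans $M$, we obtain $\ell=0$. Thus $M=M_\nu$.

The graded space $\bigoplus_j M_j/M_{j-1}$ is a module over the symmetric algebra $S(\g)$, generated by $h(E)$. For $x,y,z\in E$, its element $xyh_z$ is symmetric in $x,y$ and skew in $y,z$, so it is zero. Write $\g=E\oplus C$. The graded module is then spanned by $S^{\le\nu}(C)\,h_y$ and $S^{\le\nu-1}(C)\,xh_y$, with $x,y\in E$. As $\dim C=d$ and $xh_y$ is skew in $x,y$, this gives (\ref{bound}).
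\end{proof}

\begin{note}
The same proof covers the nonintegrable versions of other geometries. Let $\Theta$ be a vector-valued differential form, not necessarily closed, such that $\iota_Y\Theta$ is closed for $Y\in E$. Then $\LL_Y\iota_Y\Theta=0$, so the forms $\iota_Y\Theta$ generate a skew module. If $\Theta$ is a two-form and $\iota_Y\Theta=dh_Y$, with $h$ linear, then so do the functions $h_Y$. This includes the settings of \cite{LV,GLMV}. Likewise, if $Y=\Lambda(dh_Y,\cdot)+h_YR$ with $Rh_Y=0$, as in \cite{HLS}, then $Yh_Y=0$, whether or not $(\Lambda,R)$ is a Jacobi structure.
\end{note}

\section{On the sharpness of the bounds}

We first show that skew modules are realized on twisted Poisson manifolds.

\begin{proposition}\label{real}
Let $(M,h)$ be a skew module for $(\g,E)$ with $h$ injective. There is an almost-Dirac--Lie system $(N,L^\Lambda,X)$, with $\Lambda$ nondegenerate, $V^X\simeq\g$ and $\langle X_t\rangle_{t\in\R}\simeq E$, such that:
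\begin{itemize}
\item[(a)] for every Hamiltonian map $h'$ on $E$, the image of the skew module $\W(h')$ in $C^\infty(N)/\R$ is isomorphic to $(M,h)$;
\item[(b)] if $\dim M\ge k+2$, no finite-dimensional space of functions closed under $\{\cdot,\cdot\}$ contains Hamiltonians for all the $X_t$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a basis $x_1,\dots,x_r$ of $\g$ whose first $k$ members span $E$. Complete the $h_i=h_{x_i}$ to a basis $h_1,\dots,h_k,s_1,\dots,s_m$ of $M$, viewed as coordinates on $M^*$. Let $N=M^*\times G\times\R^l$, where $l=m+r-k$ and $\R^l$ has coordinates $q_a$.

For $x\in\g$, let $\hat x$ be the vector field that acts on the linear functions $M$ by the module structure, acts on $C^\infty(G)$ as the left-invariant field $x$, and kills the $q_a$. The map $x\mapsto\hat x$ is an injective Lie algebra morphism. Put $X_t=\sum_{i\le k}t^{i-1}\hat x_i$.

Let $T_1,\dots,T_l$ be the fields $\partial_{s_1},\dots,\partial_{s_m}$ followed by the fields $x_{k+1},\dots,x_r$ on $G$. Define
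\[
\Lambda=\sum_{i\le k}\partial_{h_i}\wedge\hat x_i-\sum_{i<j\le k}(x_ih_j)\,\partial_{h_i}\wedge\partial_{h_j}+\sum_{a\le l}T_a\wedge\partial_{q_a}+f\,\partial_{s_1}\wedge\partial_{s_2},
\]
where $f\in C^\infty(G)$ satisfies $f(\exp tx_1)=e^{t^2}$ for small $t$. The last term is omitted if $m<2$. In the frame $\partial_{h_i},\hat x_i,T_a,\partial_{q_a}$, the matrix of $\Lambda$ consists of two diagonal blocks of the form $\left(\begin{smallmatrix}*&I\\-I&0\end{smallmatrix}\right)$. So $\Lambda$ is nondegenerate. Moreover,
\[
\Lambda(dh_i,\cdot)=\hat x_i-\sum_j(x_jh_i+x_ih_j)\,\partial_{h_j}=\hat x_i .
\]
Thus $h$ is a Hamiltonian map with $\W(h)=M$. Hamiltonians are unique up to constants and $M\cap\R=0$, which proves (a).

A space closed under brackets and containing Hamiltonians for all the $X_t$ is $\g$-invariant, so it contains $s_1$ and $s_2$ up to constants. It therefore contains $\{s_1,s_2\}=f$ and all the $\hat x_1^jf$. These are linearly independent, because the derivatives of $e^{t^2}$ are. This proves (b).
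\end{proof}

Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers. Given a vector space $P$ and a formal series $\zeta\in P[[t]]$, let $A(P,\zeta)$ be the quotient of $S(P)$ by the ideal generated by the coefficients of $\zeta(t)^2$.

\begin{lemma}\label{fib}
If the coefficients of $\zeta$ span $P$ and $\dim P=n$, then $\dim A(P,\zeta)\le F_{n+2}$. If, moreover, $\zeta$ is a polynomial of degree $n-1$, then equality holds and the top degree of $A(P,\zeta)$ is $\lfloor(n+1)/2\rfloor$.
\end{lemma}

\begin{proof}
Write $A=A(P,\zeta)$. The cases $n=0,1$ are clear, so let $n\ge2$. After dividing by a power of $t$, assume that $z=\zeta(0)\ne0$. Let $z'$ be the first coefficient of $\zeta$ not proportional to $z$. The corresponding coefficients of $\zeta^2$ give $z^2=zz'=0$ in $A$. Now $A/zA=A(P/\langle z\rangle,\zeta)$, and $zA$ is a cyclic module over $A(P/\langle z,z'\rangle,\zeta)$. By induction, $\dim A\le F_{n+1}+F_n$.

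For the second claim we argue as in \cite{FSt}. The map $\ell\mapsto\ell(\zeta(t_1)\cdots\zeta(t_j))$ identifies $S^j(P)^*$ with the symmetric polynomials of degree at most $n-1$ in each variable. The dual of the degree $j$ part of $A$ consists of those that vanish for $t_1=t_2$. These are the products of $\prod_{a<b}(t_a-t_b)^2$ with the symmetric polynomials of degree at most $n+1-2j$ in each variable. So this part has dimension $\binom{n+1-j}{j}$ if $2j\le n+1$, and is zero otherwise. These numbers add up to $F_{n+2}$.
\end{proof}

\begin{theorem}\label{sharp}
In the notation of Theorem \ref{MT}:
\begin{itemize}
\item[(a)] The order $\nu$ cannot be lowered for any $2\le k\le r$.
\item[(b)] If $E=\langle x,y\rangle$ and $V^X$ is spanned by $x$ and the $\ad_x^jy$, $j\geq0$, then $\dim\W(h)\le F_{r+2}$. This bound is attained for every $r\ge2$.
\end{itemize}
Both optimality statements hold for nondegenerate twisted Poisson structures, whatever Hamiltonians are chosen.
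\end{theorem}

\begin{proof}
We begin with the inequality in (b). Put $\g=V^X$, $a=h_x$, $b=h_y$ and $\zeta(t)=\int_0^te^{s\ad_x}y\,ds$. From $xa=0$ and $xb=-ya$ we get $e^{tx}b=b-\zeta(t)a$. Applying $e^{tx}$ to $yb=0$ then gives $\zeta'(b-\zeta a)=0$.

Filter $\W(h)$ by the spaces $U_ja+U_{j-1}b$. The associated graded $S(\g)$-module is generated by the classes $\bar a$ and $\bar b$, of degrees $0$ and $1$, and
\[
x\bar a=x\bar b=y\bar b=0,\qquad \zeta'\bar b=\zeta\zeta'\bar a,\qquad 2\zeta\bar b=\zeta^2\bar a .
\]
The last relation is the integral of the previous one. Together they give $\zeta\zeta'\bar b=\zeta^2\zeta'\bar a=2\zeta\zeta'\bar b$. Hence $\zeta\zeta'\bar b=0$, and so $\zeta^2\bar b=0$. Thus $S(\g)\bar b$ is a cyclic module over $A(\g/E,\zeta)$, and the quotient by it is a cyclic module over $A(\g/\langle x\rangle,\zeta)$. Lemma \ref{fib} gives $\dim\W(h)\le F_r+F_{r+1}=F_{r+2}$.

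For the examples, let $n\ge2$, $\zeta(t)=\sum_{i=0}^{n-1}z_it^i/i!$ and $A=A(\langle z_0,\dots,z_{n-1}\rangle,\zeta)$. Let $\mathfrak f_n$ have the basis $x,y_1,\dots,y_{n-1}$, with nonzero brackets $[x,y_i]=y_{i+1}$ for $i\le n-2$. Let $y_i$ act on $A$ as multiplication by $z_i$, and let $x$ act as the derivation $z_i\mapsto z_{i+1}$, where $z_n=0$. This derivation sends $\zeta^2$ to $(\zeta^2)'$, so the action is well defined. Put
\[
h_x=1,\qquad h_{y_1}=-z_0 .
\]
This map is skew because $z_0z_1=0$, and its image generates $A$ because $z_0^2=0$. With $n=r$, Lemma \ref{fib} and Proposition \ref{real} complete the proof of (b).

By Lemma \ref{fib} applied to $(\zeta-z_0)/t$, the algebra $A/z_0A$ has top degree $\lfloor n/2\rfloor$. The image of $M_j$ in it consists of elements of degree at most $j$, as one sees by ordering the monomials of $U_j$ with $x$ on the right. Hence $M_j\ne A$ for $j<\lfloor n/2\rfloor$.

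Now take $n=d+2$, so that $\lfloor n/2\rfloor=\nu$. Add a central summand $\R^{k-2}$, acting by zero, to $\mathfrak f_n$ and to $E$, and let $h$ map it isomorphically onto a trivial summand added to $A$. Proposition \ref{real} gives (a).
\end{proof}

\begin{note}\label{G2}
The rank condition in (b) cannot be omitted. The split Lie algebra of type $G_2$ has a grading $\mathfrak s_{-3}\oplus\dots\oplus\mathfrak s_3$ with dimensions $2,1,2,4,2,1,2$. Let $\g$ be its negative part, $E=\mathfrak s_{-1}$, and let $h:E\to\mathfrak s_3$ be an isomorphism of modules over $\mathfrak{sl}(2,\R)\subset\mathfrak s_0$. Then $[x,h_x]=0$, since $S^2E$ has no trivial quotient. As $\mathfrak s_3$ generates the adjoint module under $\g$, we obtain a skew module with $k=2$, $r=5$ and dimension $14>F_7$.
\end{note}

\section{Hamiltonian Vessiot--Guldberg Lie algebras}

We now turn to Hamiltonian maps defined on all of $\g=V^X$, as in example (\ref{ex}). The failure of $h$ to preserve brackets is measured by the skew map
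\[
\sigma(x,y)=\{h_x,h_y\}-h_{[x,y]}=xh_y-h_{[x,y]} .
\]
For a Dirac structure, $\sigma$ is a two-cocycle with values in the Casimir functions. Let us find what replaces this property.

Let $\delta$ be the Chevalley--Eilenberg differential, always with trivial coefficients. Thus $\delta\alpha(x,y)=-\alpha([x,y])$ and
\[
\delta c(x,y,z)=-c([x,y],z)-c([y,z],x)-c([z,x],y).
\]
On $\Lambda^\bullet\g^*$ we have $\LL_x=\delta\iota_x+\iota_x\delta$ and $[\LL_x,\iota_y]=\iota_{[x,y]}$. The space $Z^2(\g)$ of two-cocycles is contained in
\[
Z^2_B(\g)=\{c\in\Lambda^2\g^*\mid \delta c(x,y,[x,y])=0\ \text{ for all } x,y\in\g\}.
\]
We call its elements {\it binary-Lie cocycles}, since the condition says that the central extension of $\g$ by $c$ satisfies Gainov's identity for binary-Lie algebras \cite{Ga} (see also \cite[Section 5]{KZ}).

\begin{lemma}\label{BL}
If $c\in Z_B^2(\g)$ and $\phi=\delta c$, then, for all $x,y\in\g$,
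\[
2\iota_{[x,y]}\phi=(\iota_x\LL_y-\iota_y\LL_x)\phi,\qquad \LL_{[x,y]}\phi=0,\qquad \iota_x\phi\in Z^2_B(\g).
\]
\end{lemma}

\begin{proof}
The tensor $K(x,y,z,w)=\phi([x,y],z,w)+\phi([z,w],x,y)$ is skew in each pair and symmetric under the exchange of the pairs. Its cyclic sum over $x,y,z$ is $-\delta\phi(x,y,z,w)=0$. So $K$ is an algebraic curvature tensor. As $K(x,y,x,y)=0$, it vanishes. Therefore
\[
0=K(x,y,\cdot,\cdot)=\iota_{[x,y]}\phi+\delta\iota_x\iota_y\phi=2\iota_{[x,y]}\phi+\iota_y\LL_x\phi-\iota_x\LL_y\phi .
\]
This is the first identity, and applying $\delta$ to $\iota_{[x,y]}\phi+\delta\iota_x\iota_y\phi=0$ gives the second. Finally, $\delta\iota_x\phi=\delta\LL_xc$, and $\LL_xc\in Z^2_B(\g)$ because this space is invariant under automorphisms of $\g$.
\end{proof}

\begin{theorem}\label{exact}
If $h$ is a Hamiltonian map defined on $\g=V^X$, then
\begin{equation}\label{key}
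x\,\sigma(y,z)=-\tfrac12\,\delta\sigma(x,y,z),\qquad \delta\sigma(x,y,[x,y])=0,
\end{equation}
and
\[
\dim\W(h)\le r+\dim Z^2_B(\g).
\]
For every Lie algebra $\g$, there is a system on a nondegenerate twisted Poisson manifold for which equality holds for all choices of $h$.
\end{theorem}

\begin{proof}
We have $x\sigma(x,z)=-xzh_x+[x,z]h_x=-zxh_x=0$. So $x\sigma(y,z)$ is totally skew, and
\[
2x\sigma(y,z)=x\sigma(y,z)-y\sigma(x,z)=[x,y]h_z+[y,z]h_x+[z,x]h_y=-\delta\sigma(x,y,z),
\]
where the last step uses the Jacobi identity in $\g$. Both $x$ and $y$ kill $\sigma(x,y)$, hence so does $[x,y]$. This proves (\ref{key}).

Let $\mathfrak S$ be the span of the values of $\sigma$. By (\ref{key}), $\W(h)=h(\g)+\mathfrak S$, and $\ell\mapsto\ell\circ\sigma$ embeds $\mathfrak S^*$ in $Z_B^2(\g)$. The bound follows.

For optimality, define operators on $\g^*\oplus Z^2_B(\g)$ by
\[
\varrho_x(\mu,c)=\left(\LL_x\mu-\iota_xc,\ \tfrac12\iota_x\delta c\right).
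\]
They are well defined by Lemma \ref{BL}. By the same lemma, the second component of $[\varrho_x,\varrho_y](\mu,c)$ is $\frac14(\iota_x\LL_y-\iota_y\LL_x)\delta c=\frac12\iota_{[x,y]}\delta c$. The first component is $\LL_{[x,y]}\mu$ plus the one-form $-\LL_x\iota_yc+\LL_y\iota_xc-\iota_x\iota_y\delta c$, whose value at $z$ is
\[
c([z,x],y)+c([y,z],x)+\delta c(x,y,z)=-c([x,y],z).
\]
So $\varrho$ is a representation. In the dual module $M$, put $h_y(\mu,c)=\mu(y)$. Then
\begin{equation}\label{model}
(xh_y)(\mu,c)=\mu([x,y])+c(x,y),\qquad \sigma(x,y)(\mu,c)=c(x,y).
\end{equation}
Hence $h$ is skew and injective, and its image generates $M$. Proposition \ref{real} completes the proof.
\end{proof}

If $[\g,[\g,\g]]=0$, then $Z^2_B(\g)=\Lambda^2\g^*$, so (\ref{bound}) is attained for $d=0$. If in addition $[\g,\g]$ is a line and $E$ is a complement to it, then $h(E)$ generates in the module (\ref{model}) a submodule of dimension at least $k+\binom{k+1}2$. So (\ref{bound}) is also attained for $d=1$.

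We can now decide when nested brackets may be replaced by arbitrary ones.

\begin{corollary}\label{fail}
Let $\g$ be a Lie algebra. If $\dim\g\le2$, every Lie algebra of Hamiltonian vector fields isomorphic to $\g$ on an almost Poisson manifold has Hamiltonians in a finite-dimensional space closed under $\{\cdot,\cdot\}$. If $\dim\g\ge3$, this fails on some nondegenerate twisted Poisson manifold.
\end{corollary}

\begin{proof}
If $\dim\g\le2$, then $\dim\mathfrak S\le1$, and $\mathfrak S$ commutes with $h(\g)$ by (\ref{key}). So $\W(h)$ is closed under brackets.

If $\dim\g\ge3$, we claim that $\dim Z^2(\g)\ge2$. When $\dim[\g,\g]\ge2$, use coboundaries. When $\dim\g/[\g,\g]\ge3$, use products of closed one-forms. Otherwise $\dim\g=3$, and $\delta$ maps the three-dimensional space $\Lambda^2\g^*$ to a line. Thus Proposition \ref{real}(b) applies to the module (\ref{model}).
\end{proof}

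\section{Automatic integrability}

Corollary \ref{fail} leaves open whether the same Hamiltonians form a Dirac--Lie Hamiltonian for another structure. Given a Hamiltonian map $h$ on $V^X$, let $L^X$ be spanned over $U^X$ by the sections $e_x=x+dh_x$, with $x\in V^X$, and by the annihilator of $\mathcal D^X$. It is isotropic and has rank at least $\dim N$, so it is an almost-Dirac structure.

\begin{proposition}\label{dirac}
Some Dirac structure on $U^X$ contains all the $e_x$ if and only if $\delta\sigma=0$. In that case $L^X$ is such a structure.
\end{proposition}

\begin{proof}
We have $[[e_x,e_y]]=e_{[x,y]}+d\sigma(x,y)$. A Dirac structure containing the $e_x$ thus contains $d\sigma(x,y)$, and isotropy gives $z\sigma(x,y)=0$ for $z\in V^X$. By (\ref{key}) and the density of $U^X$, we get $\delta\sigma=0$.

Conversely, if $\delta\sigma=0$, then $d\sigma(x,y)$ annihilates $\mathcal D^X$, so $[[e_x,e_y]]\in\Gamma(L^X)$. By the Frobenius theorem, the annihilator is locally spanned by differentials $df$ of first integrals of $V^X$. Every bracket of our generators that involves such a $df$ is zero.
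\end{proof}

Let $\mathfrak b$ be the complex Lie algebra with basis $v_1,v_2,v_3$ and nonzero brackets $[v_1,v_2]=v_2$ and $[v_1,v_3]=v_3$. Equivalently, $[x,y]=\lambda(x)y-\lambda(y)x$ for a nonzero linear form $\lambda$ on $\mathbb C^3$. Every plane in $\mathfrak b$ is a subalgebra.

\begin{theorem}\label{auto}
For a finite-dimensional real Lie algebra $\g$, the following are equivalent.
\begin{itemize}
\item[(a)] For every almost-Dirac--Lie system with $V^X\simeq\g$ and every Hamiltonian map $h$ on $V^X$, some Dirac structure on $U^X$ contains all the sections $x+dh_x$.
\item[(b)] $Z^2_B(\g)=Z^2(\g)$.
\item[(c)] The cup product $\Lambda^3H^1(\g)\to H^3(\g)$ is injective, and $\mathfrak b$ is not a quotient of $\g\otimes\mathbb C$.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{key}) and Proposition \ref{dirac}, (b) implies (a). Applying (a) to the system built from (\ref{model}) gives $\delta c=0$ for all $c\in Z^2_B(\g)$, which is (b).

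Condition (b) and the injectivity of the cup product are unchanged by complexification. So we compare (b) and (c) over $\mathbb C$.

Suppose that (c) fails. If the cup product is not injective, some nonzero $\phi\in\Lambda^3(\g/[\g,\g])^*$ has the form $\delta c$. Then $c$ is a binary-Lie cocycle but not a cocycle. On $\mathfrak b$, every two-form is a binary-Lie cocycle, since $[x,y]\in\langle x,y\rangle$, while $\delta(v^2\wedge v^3)=-2\,v^1\wedge v^2\wedge v^3\neq 0$. If $\mathfrak b$ is a quotient of $\g$, we pull this form back. In both cases (b) fails.

Suppose that (b) fails. The space $\delta Z^2_B(\g)$ is nonzero and invariant under the $\LL_x$, which commute on it by Lemma \ref{BL}. Take a common eigenvector $\phi$, and write $\LL_x\phi=-2\lambda(x)\phi$. Then $\lambda$ vanishes on $[\g,\g]$. By Lemma \ref{BL}, contraction with any element of
\[
I=\big\langle\,[x,y]-\lambda(x)y+\lambda(y)x\ \big|\ x,y\in\g\,\big\rangle
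\]
kills $\phi$. So $\phi$ is a nonzero element of $\Lambda^3(\g/I)^*$, and $\dim\g/I\ge3$.

If $\lambda=0$, then $I=[\g,\g]$, and the exact form $\phi$ lies in the kernel of the cup product. If $\lambda\ne0$, choose a subspace $I'$ of codimension three in $\g$ with $I\subset I'\subset\ker\lambda$. For $y\in I'$ we have $[x,y]\in\lambda(x)y+I$, so $I'$ is an ideal, and $\g/I'\simeq\mathfrak b$. In both cases (c) fails.
\end{proof}

\begin{corollary}
These conditions hold if $\g$ is perfect, reductive, or generated by two elements. If they hold and $V^X\simeq\g$ is $L$-Hamiltonian, then $(U^X,L^X,X)$ is a Dirac--Lie system with the same Hamiltonians. If, moreover, $\mathcal D^X=TN$ on a dense set, then $L$ itself is a Dirac structure.
\end{corollary}

\begin{proof}
For perfect and reductive algebras, the projection $\g\to\g/[\g,\g]$ splits, so it is injective in cohomology. Also, all solvable quotients of $\g\otimes\mathbb C$ are abelian. If $\g$ has two generators, then $\Lambda^3H^1(\g)=0$, whereas $\mathfrak b$ needs three generators. The remaining claims follow from Proposition \ref{dirac}, since $L^X=L$ wherever $\mathcal D^X=TN$.
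\end{proof}

For simple Lie algebras, the algebraic statement (b) is known (see \cite[Section 5]{KZ}). In example (\ref{ex}), the obstruction is the quotient $\mathfrak b$.

\begin{note}
One cannot replace $U^X$ by $N$ in (a), even for $\g=\R$. On $\mathbb C^2=\R^4$, take $h=\frac12(|z_1|^2+|z_2|^2)$ and $\Lambda=\Lambda_0+R_1\wedge R_2$, where $\Lambda_0$ is the canonical Poisson bivector and $R_1,R_2$ are the Euler fields of the two planes. Let $Y=\Lambda(dh,\cdot)$.

If a Dirac structure near $0$ contains $Y+dh$, its fiber at $0$ contains the limits of $(Y+dh)(\varepsilon z)/\varepsilon$, and so is the graph of $\Lambda_0$. The structure is then symplectic near $0$, and $Y$ preserves a volume form on a small invariant ball. This contradicts Poincar\'e recurrence, because $Y|z_2|^2=2|z_1|^2|z_2|^2$.
\end{note}

\section{Superposition rules and constants of the motion}

Theorem \ref{MT} provides a finite-dimensional {\it momentum map}
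\[
J:N\to\W(h)^*,\qquad J(\xi)(f)=f(\xi),
\]
and this is all that the following applications require.

\begin{proposition}\label{mom}
Let $h$ be a Hamiltonian map for $(N,L,X)$, and let $m=\dim\W(h)$.
\begin{itemize}
\item[(a)] If $C$ is a $V^X$-invariant function on $\W(h)^*$, then $C(J(\xi_{(1)})+\dots+J(\xi_{(j)}))$ is constant along any $j$ solutions of $X$.
\item[(b)] There are $m$ solutions such that every solution $\xi(t)$ satisfies
\[
J(\xi(t))=\sum_{a=1}^m\lambda_aJ(\xi_{(a)}(t))
\]
near the initial time, with constant $\lambda_a$.
\item[(c)] If $L=L^\Lambda$ and $E$ spans $TN$, then $J$ is an immersion. So (b) locally determines $\xi(t)$ from the particular solutions and the constants.
\end{itemize}
\end{proposition}

\begin{proof}
Along a solution, $\mu(t)=J(\xi(t))$ solves the linear equation $d\mu/dt=\mu\circ X_t$. Sums of its solutions are solutions, and $C$ is constant along them. This gives (a). The image of $J$ spans $\W(h)^*$, so we can choose $m$ initial points whose images form a basis. This gives (b). In (c), the fields $\Lambda(dh_Y,\cdot)$ span $TN$, so the $dh_Y$ span $T^*N$.
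\end{proof}

\subsection{Example}

In first-order form, a Schwarzian equation is $X_t=Y_3+b(t)Y_1$, where
\[
[Y_1,Y_2]=Y_1,\qquad [Y_1,Y_3]=2Y_2,\qquad [Y_2,Y_3]=Y_3
\]
(see \cite{CGLS}). Let $b$ be nonconstant, and let $Y_1,Y_3$ have Hamiltonians $h_1,h_3$ for an arbitrary almost-Dirac structure. We assume nothing about $Y_2$. Here $k=2$ and $d=\nu=1$, so $\W(h)$ is spanned by $h_1$, $h_3$ and
\[
g_1=-Y_2h_1,\qquad g_2=\tfrac12Y_1h_3=-\tfrac12Y_3h_1,\qquad g_3=Y_2h_3 .
\]
The commutation relations give
\[
\begin{gathered}
Y_1g_1=Y_3g_3=0,\qquad Y_1g_2=g_1,\qquad Y_3g_2=-g_3,\\
Y_1g_3=2Y_2g_2+2g_2,\qquad Y_3g_1=2Y_2g_2-2g_2 .
\end{gathered}
\]
Hence $2Y_2g_2=[Y_1,Y_3]g_2=-4Y_2g_2$, so $Y_2g_2=0$ and $g_1g_3-g_2^2$ is invariant. By Proposition \ref{mom}(a), it gives a constant of the motion for any number of copies of the system. For the presymplectic form used in \cite{CGLS} and two copies, this is the constant from which the superposition rule is derived there.

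\section{Conclusions and Outlook}

The finiteness theorem for Dirac--Lie systems follows from isotropy alone. We have found the optimal order of differentiation for all $2\le k\le r$. For Hamiltonian Vessiot--Guldberg Lie algebras, we have also found the optimal dimension for each Lie algebra and the exact obstructions to automatic integrability.

The bound (\ref{bound}) is optimal for $d\le1$, but we do not claim this for larger $d$. If $D(r)$ is the largest possible dimension of $\W(h)$ with $\dim V^X=r$, our results give
\[
F_{r+2}\le D(r)=O\big(r^2(27/4)^{r/2}\big),\qquad r\geq 2 .
\]
The exponential rate of growth thus lies between the golden ratio and $3\sqrt3/2$. Its exact value remains open. Note \ref{G2} shows that the Fibonacci numbers are not always the exact maximum, even for $k=2$.

\begin{thebibliography}{99}

\bibitem{AL} G. Antonelli, E. Le Donne, Polynomial and horizontally polynomial functions on Lie groups, arXiv:2011.13665.

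\bibitem{CCHL} R. Campoamor-Stursberg, O. Carballal, F.J. Herranz, J. de Lucas, Mixed superposition rules for Lie systems, compatible geometric structures, and applications, arXiv:2511.01063.

\bibitem{CGLS} J.F. Cari\~nena, J. Grabowski, J. de Lucas, C. Sard\'on, Dirac--Lie systems and Schwarzian equations, J. Differential Equations 257 (2014) 2303--2340; arXiv:1305.6276.

\bibitem{CLS} J.F. Cari\~nena, J. de Lucas, C. Sard\'on, Lie--Hamilton systems: theory and applications, arXiv:1211.6991.

\bibitem{Co} T.J. Courant, Dirac manifolds, Trans. Amer. Math. Soc. 319 (1990) 631--661.

\bibitem{FS} F. Fass\`o, N. Sansonetto, Nearly-integrable almost-symplectic Hamiltonian systems, arXiv:1601.00465.

\bibitem{FSt} B.L. Feigin, A.V. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, Funct. Anal. Appl. 28 (1994) 55--72.

\bibitem{Fe} S.L. Fernando, Lie algebra modules with finite-dimensional weight spaces, I, Trans. Amer. Math. Soc. 322 (1990) 757--781.

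\bibitem{Ga} A.T. Gainov, Identical relations for binary Lie rings, Uspekhi Mat. Nauk 12 (1957), no. 3, 141--146.

\bibitem{GLMV} X. Gr\`acia, J. de Lucas, M.C. Mu\~noz-Lecanda, S. Vilari\~no, Multisymplectic structures and invariant tensors for Lie systems, J. Phys. A 52 (2019) 215201.

\bibitem{HLS} F.J. Herranz, J. de Lucas, C. Sard\'on, Jacobi--Lie systems: fundamentals and low-dimensional classification, arXiv:1412.0300.

\bibitem{HK} J.-M. Hwang, S. Kebekus, Geometry of chains of minimal rational curves, arXiv:math/0403352.

\bibitem{Ka} V.G. Kac, Constructing groups associated to infinite-dimensional Lie algebras, in: Infinite-Dimensional Groups with Applications, MSRI Publ. 4, Springer, 1985.

\bibitem{KZ} I. Kaygorodov, P. Zusmanovich, On anticommutative algebras for which $[R_a,R_b]$ is a derivation, arXiv:2105.00307.

\bibitem{LS} S. Lie, G. Scheffers, Vorlesungen \"uber continuierliche Gruppen mit geometrischen und anderen Anwendungen, Teubner, Leipzig, 1893.

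\bibitem{LR} J. de Lucas, X. Rivas, Contact Lie systems, arXiv:2207.04038.

\bibitem{LV} J. de Lucas, S. Vilari\~no, $k$-symplectic Lie systems: theory and applications, J. Differential Equations 258 (2015) 2221--2255.

\bibitem{Sa} C. Sard\'on, Lie systems, Lie symmetries and reciprocal transformations, arXiv:1508.00726.

\bibitem{SW} P. \v Severa, A. Weinstein, Poisson geometry with a 3-form background, Progr. Theoret. Phys. Suppl. 144 (2001) 145--154.

\bibitem{Va} I. Vaisman, Hamiltonian vector fields on almost symplectic manifolds, arXiv:1210.7949.

\end{thebibliography}

\end{document}
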